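\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\CC{\mathbb C}
\def\GF{{\rm GF}}
\def\PG{{\rm PG}}
\def\SL{{\rm SL}}
\def\PSL{{\rm PSL}}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{MUB--balanced states in dimensions congruent to $1$ modulo $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q=p^n$, where $p$ is an odd prime, and consider the $q+1$ standard mutually unbiased bases of $\CC^q$. A unit vector is {\em MUB--balanced} if its outcome probabilities are the same, up to order, in all these bases. The known construction requires $q\equiv 3 \pmod 4$. We construct a MUB--balanced state whenever $p\equiv 3\pmod 4$. This includes the dimensions $9,49,81,121,361,\dots$, so such states also exist in dimensions congruent to $1$ modulo $4$. The stabilizer of our state in the extended Clifford group is transitive on the bases, and we prove that no state has this property when $p\equiv 1\pmod 4$. We also compute the outcome probabilities.
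\end{abstract}

\section{Introduction}

Two orthonormal bases of $\CC^q$ are {\em mutually unbiased} if every vector of the first has inner product of modulus $q^{-1/2}$ with every vector of the second. In 1989 Wootters and Fields \cite{WF} constructed $q+1$ mutually unbiased bases (MUBs) for every prime power $q$. We call them the {\em standard} bases. They are indexed by the points of $\PG(1,q)$. Following Amburg, Sharma, Sussman and Wootters \cite{ASSW}, a unit vector $\psi$ is {\em MUB--balanced} if the multiset
$$\{\,|\langle z,\psi\rangle|^2 : z\in\cB\,\}$$
is the same for every standard basis $\cB$. These vectors are finite analogues of the eigenstates of the harmonic oscillator, which have the same distribution in every direction of phase space.

For $q$ even, Wootters and Sussman \cite{WS} obtained such states as eigenvectors of a unitary operator that permutes the bases cyclically. For $q\equiv 3\pmod 4$ there is an antiunitary operator with this property \cite{A}, and a MUB--balanced state was constructed by Appleby and in \cite{ASSW}. It was studied further by Katz \cite{K} and by Appleby, Bengtsson and Dang \cite{ABD}. For $q\equiv 1\pmod 4$ the group considered in \cite{A} contains no such operator, and the existence of MUB--balanced states was left open in \cite{ASSW,ABD}.

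Here we replace the cyclic group by a metacyclic one, which involves the Frobenius map. Call a state {\em covariant} if its stabilizer in the extended Clifford group, field automorphisms included, is transitive on the standard bases. A covariant state is MUB--balanced. Our result is the following.

\begin{theorem}\label{main}
Let $q=p^n$ with $p$ an odd prime. There is a covariant state in $\CC^q$ if and only if $p\equiv 3\pmod 4$. In particular, MUB--balanced states exist in every dimension $p^{2k}\equiv 1\pmod 4$ with $p\equiv 3\pmod 4$.
\end{theorem}

For $p\equiv 1\pmod 4$ we do not decide whether a MUB--balanced state can exist without being covariant.

For $n$ even, the transitive subgroup of ${\rm P\Sigma L}(2,q)$ that we use is the one from which Bailey, Nagy and Smaldore \cite{BNS} recently obtained vertex--transitive strongly regular graphs in the Paley two--graph. A Frobenius map also interchanges cyclotomic classes in Peisert's graphs \cite{P}.

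Section \ref{necessary} fixes the notation and proves that the condition on $p$ is necessary. Section \ref{family} gives the construction. In Section \ref{appl} we compute the outcome probabilities, deduce that the same vector is not MUB--balanced when $p\equiv 1\pmod 4$, and obtain minimum uncertainty states.

A {\em state} always means a unit vector up to a scalar factor.

\section{Covariant states}\label{necessary}

Let $F=\GF(q)$, let $\chi$ be its quadratic character, with $\chi(0)=0$, and put $e(x)=\exp(2\pi i\Tr(x)/p)$, where $\Tr$ is the absolute trace. Fix a non--square $\nu\in F$ and write $E=\GF(q^2)=F(\theta)$, where $\theta^2=\nu$. For $u=x+\theta y$ and $v=x'+\theta y'$ put
$$\bar u=u^q,\qquad N(u)=u\bar u,\qquad [u,v]=xy'-yx'=\frac{\bar uv-u\bar v}{2\theta}.$$
The points of $\PG(1,q)$ are the subspaces $Fu$, $u\ne0$, and $\SL(2,q)$ is the group of $F$--linear maps of $E$ preserving $[\cdot,\cdot]$. It contains the cyclic group $T=\{t\in E : N(t)=1\}$ of order $q+1$, acting by multiplication.

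Identify $\CC^q$ with the space of functions on $F$. The {\em Weyl operators}
$$(D_uf)(z)=e(yz+xy/2)\,f(z+x),\qquad u=x+\theta y,$$
are unitary and satisfy
\begin{equation}\label{weyl}
D_uD_v=e([u,v]/2)\,D_{u+v},\qquad \tr D_u=0\quad(u\ne0).
\end{equation}
For $u\neq 0$ the operators
$$\Pi_{u,b}=\frac1q\sum_{s\in F}e(bs)D_{su},\qquad b\in F,$$
are mutually orthogonal projections of rank one. Their images form the standard basis attached to the point $Fu$.

Let $\Gamma$ be the group of semilinear bijections $g$ of the $F$--space $E$ such that $[gu,gv]=\epsilon[u,v]^\sigma$ for all $u,v$, where $\sigma$ is the field automorphism attached to $g$ and $\epsilon=\pm1$. If $\epsilon=1$, the operators $D_{gu}$ satisfy \eqref{weyl}. By the Stone--von Neumann theorem there is then a unitary operator $U_g$, unique up to a scalar, with
$$U_gD_uU_g^{-1}=D_{gu}.$$
Complex conjugation sends $D_u$ to $D_{\bar u}$, so for $\epsilon=-1$ the same holds with $U_g$ antiunitary. The {\em extended Clifford group} $\cC$ consists of the operators $\zeta D_wU_g$, where $|\zeta|=1$, $w\in E$ and $g\in\Gamma$. Such an operator conjugates $\Pi_{u,b}$ to some $\Pi_{gu,b'}$. Hence it permutes the standard bases as $g$ permutes the points of $\PG(1,q)$.

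\begin{defin}
A state is covariant if its stabilizer in $\cC$ is transitive on the standard bases.
\end{defin}

We need the following facts on the Weil representation \cite{G}. For $g\in\SL(2,q)$ the operators $U_g$ can be chosen to form a linear representation $\omega$. This representation is the sum of two irreducible ones, of degrees $(q\pm1)/2$, and
\begin{equation}\label{char}
\tr\omega(g)=\chi(\tr g-2)\qquad\mbox{whenever }\tr g\ne2 .
\end{equation}

\begin{lemma}\label{torus}
\begin{enumerate}
\item[a)] The group $T$ has two orbits on $\PG(1,q)$, distinguished by the value of $\chi(N(u))$.
\item[b)] The map $g:u\mapsto cu^{p^i}$, $c\in E^*$, lies in $\Gamma$ if and only if $N(c)=\epsilon\,\nu^{(1-p^i)/2}$ with $\epsilon=\pm1$. In that case $\epsilon$ is the sign attached to $g$.
\item[c)] The map $g$ fixes both orbits of $T$ if $N(c)$ is a square, and interchanges them otherwise.
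\end{enumerate}
\end{lemma}
\begin{proof}
$a)$ An element $u\ne0$ lies in $F^*T$ if and only if $N(u)$ is a square.

$b)$ We have
$$[gu,gv]=\frac{N(c)\,(2\theta[u,v])^{p^i}}{2\theta}=N(c)\,\nu^{(p^i-1)/2}\,[u,v]^{p^i}.$$

$c)$ This follows from $N(gu)=N(c)N(u)^{p^i}$.
\end{proof}

\begin{lemma}\label{groups}
Let $p\equiv1\pmod4$ and let $K\le\Gamma$ be transitive on $\PG(1,q)$. Let $H$ be the group induced on $\PG(1,q)$ by the linear elements of $K$. Then one of the following holds:
\begin{enumerate}
\item[a)] $H=\PSL(2,q)$;
\item[b)] $q=5$ and $H\simeq A_4$;
\item[c)] $q=29$ and $H\simeq A_5$.
\end{enumerate}
In each case $H$ is transitive.
\end{lemma}
\begin{proof}
The linear elements of $\Gamma$ have determinant $\pm1$, which is a square, so $H\le\PSL(2,q)$. The linear elements of $K$ form a normal subgroup of index dividing $n$. Hence all the orbits of $H$ have the same length $\ell$, and
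$$\ell\mid q+1,\qquad q+1\le n\ell .$$
Since $p\ge5$ and $q\equiv1\pmod 4$, it follows that $\ell\ge6$, $4\nmid\ell$ and $p\nmid\ell$.

By Dickson's theorem \cite[II.8.27]{H}, a subgroup of $\PSL(2,q)$ is of one of the following kinds: a group fixing a point; a cyclic group of order $z$ or a dihedral group of order $2z$, where $z$ divides $(q\pm1)/2$; one of $A_4$, $S_4$, $A_5$; or $\PSL(2,q_0)$ or ${\rm PGL}(2,q_0)$ for a subfield $\GF(q_0)$.

Suppose that $p$ divides $|H|$. As $p\nmid\ell$, every point is fixed by an element of $H$ of order $p$. So $H$ has $q+1$ Sylow $p$--subgroups, and the list gives $H=\PSL(2,q)$.

Suppose now that $p\nmid|H|$. The point stabilizers in $H$ are then cyclic. If $H$ is $A_4$ or $S_4$, the condition $4\nmid\ell$ forces $\ell=6$. Then $p^n+1\le6n$, so $q=5$ and $H\simeq A_4$. If $H$ is $A_5$, the same condition forces $\ell=30$. Then $p\ge13$ and $p^n+1\le30n$, so $n=1$ and $q=29$. A cyclic or dihedral group with $z\mid(q-1)/2$ has an orbit of length at most $2$, and so does not occur.

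It remains to exclude a cyclic or dihedral group with $z\mid(q+1)/2$. Here $z$ is odd, and $z\ge3$ because $\ell\ge6$. The preimage of $H$ in $\SL(2,q)$ has a unique subgroup $Z$ of order $z$, and $K$ normalizes $Z$. After conjugating by an element of $\SL(2,q)$ we may assume that $Z\le T$. Then $F[Z]=E$, so every $g\in K$ normalizes the field of multiplications by $E$. Hence $g$ has the form $u\mapsto cu^{p^i}$. Since $p\equiv1\pmod4$, Lemma \ref{torus} $b)$ shows that $N(c)$ is a square. By Lemma \ref{torus} $c)$ the group $K$ fixes both orbits of $T$, contradicting its transitivity.
\end{proof}

\begin{theorem}\label{none}
If $p\equiv1\pmod4$, there is no covariant state in $\CC^q$.
\end{theorem}
\begin{proof}
Suppose that $\xi$ is covariant. Let $G$ be its stabilizer in $\cC$, let $K$ be the image of $G$ in $\Gamma$, and let $H$ be as in Lemma \ref{groups}.

The set $W=\{w\in E : D_w\in G\}$ is a $K$--invariant $\GF(p)$--subspace. Weyl operators with a common eigenvector commute. Thus $W$ is totally isotropic for the non--degenerate form $\Tr[\cdot,\cdot]$, and $|W|\le q$. If $W\ne0$, transitivity would give a non--zero vector of $W$ in each of the $q+1$ subspaces $Fu$. Hence $W=0$.

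Put $S=K\cap\SL(2,q)$. The group $H$ has no subgroup of index two, so $S$ maps onto $H$. An involution of $H$ lifts to an element whose square is $-1$. Therefore $S$ is the full preimage of $H$ in $\SL(2,q)$.

In particular, $G$ contains an element $D_{w_0}\omega(-1)$. Replacing $\xi$ by $D_{-w_0/2}\,\xi$, we may assume that $\omega(-1)\in G$. Let $g\in S$ and choose $w$ with $D_w\omega(g)\in G$. Conjugation by $\omega(-1)$ gives $D_{-w}\omega(g)\in G$. So $2w\in W$ and $w=0$. It follows that $\xi$ is a common eigenvector of $\omega(S)$, and hence is fixed by $\omega(S')$, where $S'$ is the derived group of $S$. We go through the cases of Lemma \ref{groups}.

$a)$ Here $S=\SL(2,q)$. This is impossible, since both constituents of $\omega$ have degree at least $2$.

$b)$ Here $S\simeq\SL(2,3)$ and $S'$ is the quaternion group. Its six elements of order $4$ have trace $0$. By \eqref{char}, the fixed space of $\omega(S')$ has dimension
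$$\frac{5+\chi(-4)+6\chi(-2)}{8}=\frac{5+1-6}{8}=0 .$$

$c)$ Here $S=S'\simeq\SL(2,5)$. This group consists of $\pm1$, thirty elements of order $4$, and pairs $\pm g$ with $g$ of order $3$ or $5$. The eigenvalues of such a $g$ do not lie in $\GF(29)$. So, with $\tau=\tr g$,
$$\chi(\tau-2)\,\chi(-\tau-2)=\chi(\tau^2-4)=-1,$$
and $\tr\omega(g)+\tr\omega(-g)=0$. The fixed space of $\omega(S')$ therefore has dimension
$$\frac{29+\chi(-4)+30\chi(-2)}{120}=\frac{29+1-30}{120}=0 .$$
Each case gives a contradiction.
\end{proof}

\section{MUB--balanced states in characteristic $p\equiv3\pmod4$}\label{family}

We first single out a state by means of the group $T$. The first two steps are valid for every odd $q$. The elements of $T\setminus\{1\}$ are
$$t_c=\frac{c+\theta}{c-\theta}=\frac{c^2+\nu+2c\theta}{c^2-\nu},\qquad c\in F .$$
As an $F$--linear map, $t_c$ has trace $2+4\nu/(c^2-\nu)$. Hence \eqref{char} gives
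\begin{equation}\label{trt}
\tr\omega(t_c)=-\chi(c^2-\nu).
\end{equation}

\begin{prop}\label{fixed}
The vectors fixed by $\omega(T)$ form a one--dimensional subspace.
\end{prop}
\begin{proof}
Since $\sum_{c\in F}\chi(c^2-\nu)=-1$, the dimension of the fixed space is
$$\frac1{q+1}\sum_{t\in T}\tr\omega(t)=\frac1{q+1}\Big(q-\sum_{c\in F}\chi(c^2-\nu)\Big)=1 .\qedhere$$
\end{proof}

Let $\psi$ be a unit vector in this subspace. By Lemma \ref{torus} $a)$, the standard bases give at most two different multisets of probabilities for $\psi$. To compare them, choose $a\in E$ with $N(a)=\nu^{(1-p)/2}$ and put
$$\varphi:u\mapsto au^p .$$
By Lemma \ref{torus} $b)$ we have $\varphi\in\Gamma$, and $U=U_\varphi$ is unitary.

\begin{prop}\label{frob}
The vector $\psi$ is an eigenvector of $U$.
\end{prop}
\begin{proof}
Let $t\in T$. Since $\varphi(tu)=t^p\varphi(u)$, both $U^{-1}\omega(t^p)U$ and $\omega(t)$ conjugate $D_u$ to $D_{tu}$ for all $u$. Hence they differ by a scalar. For $t\ne1$, formula \eqref{char} gives
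$$\tr\omega(t^p)=\chi\big((t+\bar t-2)^p\big)=\chi(t+\bar t-2)=\tr\omega(t)\ne0,$$
so the scalar is $1$. Thus $\omega(t^p)U=U\omega(t)$ for all $t\in T$. The map $t\mapsto t^p$ permutes $T$, and therefore $U\psi$ is fixed by $\omega(T)$. By Proposition \ref{fixed} it is a multiple of $\psi$.
\end{proof}

\begin{theorem}\label{exist}
If $p\equiv3\pmod4$, then $\psi$ is covariant, and hence MUB--balanced, for every $n\ge1$.
\end{theorem}
\begin{proof}
The integer $(1-p)/2$ is odd, so $N(a)$ is a non--square. By Lemma \ref{torus}, the map $\varphi$ interchanges the two orbits of $T$, and $\langle T,\varphi\rangle$ is transitive on $\PG(1,q)$. By Propositions \ref{fixed} and \ref{frob}, the stabilizer of $\psi$ contains $\omega(T)$ and $U_\varphi$.
\end{proof}

Theorems \ref{none} and \ref{exist} together prove Theorem \ref{main}.

\begin{remark}
{\rm For $n$ odd, Theorem \ref{exist} gives another proof of the existence result of \cite{ASSW}, using unitary symmetries only. The new dimensions are those with $n$ even.}
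\end{remark}

\section{Applications}\label{appl}

\subsection{The outcome probabilities}

Let $q$ be any odd prime power. Put $P_u(b)=\langle\psi,\Pi_{u,b}\psi\rangle$, and let $\gamma=\sum_{s\in F}e(s^2)$ be the quadratic Gauss sum.

\begin{prop}\label{prob}
For $u\ne0$ and $b\in F$,
$$(q+1)P_u(b)=1+\chi(-1)\,\delta_{b,0}+\frac{\gamma\,\chi(N(u))}{q}\sum_{d\in F}\chi(d^3-\nu d)\;e\Big(\frac{d\,b^2}{N(u)}\Big).$$
\end{prop}
\begin{proof}
Let $t=t_c$, and write a given $v\in E$ as $v=(t-1)w$. By \eqref{weyl},
$$\tr\omega(t)=\tr\big(D_{-w}\,\omega(t)D_w\big)=e(-[w,tw]/2)\,\tr\big(D_v\,\omega(t)\big).$$
Here $[w,tw]=2cN(w)/(c^2-\nu)$ and $N(t-1)=-4\nu/(c^2-\nu)$. Together with \eqref{trt}, this gives
$$\tr\big(D_v\,\omega(t_c)\big)=-\chi(c^2-\nu)\;e\Big(-\frac{cN(v)}{4\nu}\Big).$$
The projection onto $\psi$ is the average of $\omega(t)$ over $t\in T$. Hence
$$(q+1)P_u(b)=1-\frac1q\sum_{c\in F}\chi(c^2-\nu)\sum_{s\in F}e\Big(bs-\frac{cN(u)}{4\nu}s^2\Big).$$
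The term $c=0$ contributes $\chi(-1)\delta_{b,0}$ to the right--hand side. For $c\ne0$, completing the square shows that the inner sum equals
$$-\gamma\,\chi(-cN(u))\;e\Big(\frac{\nu b^2}{cN(u)}\Big).$$
Finally put $c=\nu/d$ and use $\chi(c^3-\nu c)=\chi(-1)\chi(d^3-\nu d)$.
\end{proof}

\begin{cor}
The state $\psi$ is MUB--balanced if and only if $p\equiv3\pmod4$.
\end{cor}
\begin{proof}
In view of Theorem \ref{exist}, let $p\equiv1\pmod4$. Since $P_u(b)=P_u(-b)$, the number $P_u(0)$ is the only one of odd multiplicity in the multiset $\{P_u(b):b\in F\}$. If $\psi$ were MUB--balanced, $P_u(0)$ would not depend on $u$. By Proposition \ref{prob}, the integer $J=\sum_{d}\chi(d^3-\nu d)$ would then vanish.

Put $m=(q-1)/2$. The polynomial $(d^3-\nu d)^m$ has exponents between $m$ and $3m$, and the only multiple of $q-1$ in this range is $2m$. Hence, in $F$,
$$J=\sum_{d\in F}(d^3-\nu d)^m=-\binom{m}{m/2}(-\nu)^{m/2}.$$
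In base $p$, all $n$ digits of $m$ equal $(p-1)/2$ and all $n$ digits of $m/2$ equal $(p-1)/4$. By Lucas' theorem the binomial coefficient is not divisible by $p$. So $J\ne0$.
\end{proof}

\subsection{Minimum uncertainty states}

Let $\xi$ be any state. By Parseval's identity, the sum of the squares of its probabilities in the basis attached to $Fu$ is $q^{-1}\sum_{s\in F}|\langle\xi,D_{su}\xi\rangle|^2$. Also $\sum_{v\in E}|\langle\xi,D_v\xi\rangle|^2=q$, because the operators $q^{-1/2}D_v$ form an orthonormal basis for the trace inner product. So these sums of squares add up to $2$ over the $q+1$ standard bases. As in \cite{WS}, $\xi$ is called a {\em minimum uncertainty state} if each of them equals $2/(q+1)$.

\begin{cor}
Let $p\equiv3\pmod4$ and let $n$ be even. Then $\psi$ is a minimum uncertainty state. Moreover, $P_u(0)=2/(q+1)$ for every $u\ne0$.
\end{cor}
\begin{proof}
By Theorem \ref{exist}, the $q+1$ sums of squares are equal. As in the previous proof, $P_u(0)$ does not depend on $u$, so $J=0$. Since $\chi(-1)=1$, Proposition \ref{prob} gives the stated value.
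\end{proof}

\end{document}
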